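\documentclass[11pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\title[Small groups and Lie algebras of given derived length]{Small $p$-groups and solvable Lie algebras of given derived length}
\author{Claude}
\date{Autonomous unpublished manuscript}

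\begin{document}

\begin{abstract}
Burnside asked for the smallest order $p^{\beta_p(d)}$ of a $p$-group of derived length $d$. P.~Hall proved a lower bound for $\beta_p(d)$ with leading term $2^{d-1}$, while for odd $p$ the best upper bounds in the literature have leading term $2^d$. We show that $2^d$ is not the correct leading term for $p=3$, by proving that $\beta_3(d)\leq\lfloor\frac{11}{12}2^d\rfloor$ for every $d$. This is an equality in all cases where $\beta_3(d)$ is known. Next, we construct a group of order $2^{25}$ with non-trivial fourth derived subgroup, and deduce that $\beta_2(d)\leq\frac{13}{16}2^d-1$ for $d\geq5$. Finally, we solve up to a constant factor the corresponding problem for solvable Lie algebras over any field of characteristic $p>0$: the smallest dimension in which derived length $d$ occurs has order of magnitude $\min\{2,\sqrt p\}^d$.
\end{abstract}

\maketitle

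\section{Introduction}

Let $p$ be a prime and $d$ a positive integer, and let $p^{\beta_p(d)}$ be the smallest order of a finite $p$-group of derived length $d$. The problem of determining $\beta_p(d)$ goes back to Burnside \cite{burnside}; see \cite[Question 4.1]{burde}. In 1934, P.~Hall \cite{hall} proved the lower bound in
\begin{equation}\label{classical}
2^{d-1}+d-1\leq\beta_p(d)\leq 2^d-1.
\end{equation}
The upper bound is classical as well. It comes from the Sylow $2$-subgroups of symmetric groups when $p=2$, and from the groups of \cite[III.17]{huppert} when $p$ is odd.

The two sides of \eqref{classical} differ asymptotically by a factor of two, and later work has concerned the lower order terms. Mann \cite{mann}, and then Schneider \cite{schneider} for $p\geq5$, increased the linear term on the left. Evans-Riley, Newman and Schneider \cite{erns} proved that $\beta_p(d)\leq2^d-2$ for $p\geq5$ and $d\geq3$. The exact values are known for $d\leq4$. In particular $\beta_2(3)=\beta_3(3)=7$, $\beta_2(4)=13$ and $\beta_3(4)=14$; we refer to the introduction of \cite{schneider} for an account of these results.

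Our first main result shows that the upper bound in \eqref{classical} is not asymptotically sharp for $p=3$. To our knowledge, this is the first improvement of its leading term for an odd prime.

\begin{theoremA}
For every $d\geq1$ we have
$$\beta_3(d)\leq\left\lfloor\frac{11}{12}\cdot2^d\right\rfloor.$$
\end{theoremA}

The right hand side takes the values $1,3,7,14,29,58,\ldots$, so that Theorem A is an equality for $d\leq4$.

The groups that we use are finite quotients of a pro-$p$ Iwahori subgroup of $\mathrm{SL}_n(\F_p((t)))$, extended by a $p$-group of symmetries of the affine Dynkin diagram. We take $n$ to be a power of $p$, and this choice produces two savings. First, the rotation of the diagram has $p$-power order, and adjoining it slows down the derived series. Second, the determinant of a scalar matrix $z(t)$ with $z(t)\in\F_p[[t]]$ is $z(t^n)$. Therefore the congruence quotients of $\mathrm{SL}_n$ contain many scalars, and these can be factored out.

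\vspace{3mm}

The prime $2$ has an additional feature. A wreath product with the group of order two shows that $(\beta_2(d)+1)/2^d$ is non-increasing (Lemma \ref{wreath}), so that a single small group has asymptotic consequences. For instance, the known value $\beta_2(4)=13$ gives $\beta_2(d)\leq\frac78 2^d-1$ for $d\geq4$. Our second main result goes below this bound.

\begin{theoremB}
There exists a group of order $2^{25}$ whose fourth derived subgroup is non-trivial. For every $d\geq5$ we have
$$\beta_2(d)\leq\frac{13}{16}\cdot2^d-1.$$
Moreover, the sequence $\beta_2(d)/2^d$ converges to a limit in $[\frac12,\frac{13}{16}]$.
\end{theoremB}

Theorems A and B fall short of a full solution of Burnside's problem: we do not determine the leading term of $\beta_2(d)$ or $\beta_3(d)$, and we obtain no new bound on $\beta_p(d)$ for $p\geq5$.

\vspace{3mm}

The last part of the paper deals with Lie algebras. For a field $F$, let $\alpha_F(d)$ be the smallest dimension of a solvable Lie algebra over $F$ of derived length $d$. In characteristic zero this function is studied by Burde \cite{burde}. There the derived algebra of a solvable Lie algebra is nilpotent, and Hall's argument shows that $\alpha_F(d)$ grows like $2^d$. This reduction is not available in positive characteristic, where Lie's theorem fails. The situation resembles that of finite solvable groups, which was investigated by Glasby \cite{glasby}. We determine the order of magnitude of $\alpha_F(d)$ for all fields of positive characteristic. The primes $2$ and $3$ are again exceptional, and this time the exponential rate itself changes.

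\begin{theoremC}
Let $F$ be a field of characteristic $p>0$, and put $\lambda\coloneqq\min\{2,\sqrt p\}$. For every $d\geq1$ we have
$$\lambda^{d-4}<\alpha_F(d)<3\lambda^d.$$
\end{theoremC}

The main step is a sharp bound for the derived length of an irreducible solvable Lie algebra of matrices (Proposition \ref{irreducible}). It is a counterpart of Newman's bounds for solvable linear groups \cite{newman}.

The paper is organized as follows. In Section \ref{units} we construct a family of finite $p$-groups and compute their orders. In Section \ref{leading} we give a criterion that bounds their derived length from below. We apply it in Section \ref{examples} to prove Theorems A and B. Section \ref{proofC}, which is independent of the previous ones, contains the proof of Theorem C.

\subsection*{Notation and conventions}
In a group we write $[g,h]\coloneqq g^{-1}h^{-1}gh$. If $G$ is a group or a Lie algebra, we put $G'\coloneqq[G,G]$, $G^{(0)}\coloneqq G$ and $G^{(i+1)}\coloneqq(G^{(i)})'$. The derived length $\dl(G)$ is the least $d$ such that $G^{(d)}$ is trivial. If $\dl(G)\geq d$, then $G/G^{(d)}$ has derived length exactly $d$. Hence, in order to bound $\beta_p(d)$ or $\alpha_F(d)$ from above, it is enough to find an example of derived length at least $d$.

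All Lie algebras and their modules are finite dimensional. If $V$ is a non-zero $F$-vector space, we identify $F$ with the scalars in $\gl(V)$.

\section{Units of a skew power series ring and their finite quotients}\label{units}

Let $n>1$ be a power of $p$. Let $A$ be the ring of functions $\Z/n\Z\to\F_p$ with pointwise operations, and let $S$ be its automorphism given by $(Sa)(j)\coloneqq a(j+1)$. We denote by $R$ the ring of formal series
$$\sum_{k\geq0}a_k\pi^k,\qquad a_k\in A,$$
with multiplication determined by $\pi a=(Sa)\pi$. It is compact for the $\pi$-adic topology, and the element $t\coloneqq\pi^n$ is central. For $k\geq1$ we put
$$U_k\coloneqq1+R\pi^k,\qquad Z\coloneqq1+t\F_p[[t]].$$
The $U_k$ are normal subgroups of the pro-$p$ group $U_1$, and $Z$ is a central subgroup. Taking the coefficient of $\pi^k$ identifies $U_k/U_{k+1}$ with the additive group of $A$.

The ring $R$ is the standard hereditary order in the $n\times n$ matrices over $\F_p((t))$. Groups of this kind are a familiar source of pro-$p$ groups with small lower central factors; see \cite{klgp}. We prove here the few facts that we need.

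Let $R$ act continuously on $\F_p[[s]]$ by
$$a\cdot s^j\coloneqq a(-j)s^j,\qquad\pi\cdot s^j\coloneqq s^{j+1}.$$
These formulas respect the relation $\pi a=(Sa)\pi$. The element $t$ acts as $s^n$, and $\F_p[[s]]$ is a free $\F_p[[t]]$-module with basis $1,s,\ldots,s^{n-1}$. We obtain a continuous homomorphism
$$\det\colon U_1\to\F_p[[t]]^\times,$$
and we denote its kernel by $H$.

\begin{definition}
An \emph{elementary unit of level $k\geq1$} is an element $1+c\varepsilon\pi^k$, where $c\in\F_p$ and $\varepsilon\in A$ is the characteristic function of a point.
\end{definition}

The elementary units of level $k$ generate $U_k/U_{k+1}$. Hence those of level at least $k$ generate $U_k$ topologically.

\begin{lemma}\label{determinant}
The elementary unit $1+c\varepsilon\pi^k$ has determinant $1$ if $n\nmid k$, and determinant $1+ct^{k/n}$ if $n\mid k$. Consequently
$$\det U_k=1+t^{\lceil k/n\rceil}\F_p[[t]].$$
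\end{lemma}

\begin{proof}
The operator $\varepsilon\pi^k$ kills all basis vectors but one, say $s^j$, which it sends to $s^{j+k}$. If $n\nmid k$, then $s^{j+k}$ is a multiple of a different basis vector, so that $1+c\varepsilon\pi^k$ is a unipotent triangular matrix. If $n\mid k$, then it is a diagonal matrix with one entry $1+ct^{k/n}$ and all others equal to $1$. The last assertion follows because $U_k$ is compact and $\det$ is continuous.
\end{proof}

For $N\geq1$, let $H_N$ be the image of $H$ in the finite $p$-group $U_1/ZU_{N+1}$.

\begin{proposition}\label{order}
Let $m\coloneqq\lfloor N/n\rfloor$. Then
$$\log_p|H_N|=nN-2m+\lfloor m/n\rfloor.$$
\end{proposition}

\begin{proof}
The group $U_1/U_{N+1}$ has order $p^{nN}$, and the image of $Z$ in it has order $p^m$. Thus
\begin{equation}\label{index1}
[U_1:ZU_{N+1}]=p^{nN-m}.
\end{equation}
By Lemma \ref{determinant}, the determinant induces an isomorphism
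$$U_1/HU_{N+1}\cong(1+t\F_p[[t]])/(1+t^{m+1}\F_p[[t]]),$$
and the group on the right has order $p^m$. Since $n$ is a power of $p$, for $z=z(t)\in Z$ we have $\det z=z^n=z(t^n)$. Hence $\det Z=1+t^n\F_p[[t^n]]$, whose image modulo $t^{m+1}$ has order $p^{\lfloor m/n\rfloor}$. It follows that
\begin{equation}\label{index2}
[U_1:HZU_{N+1}]=p^{m-\lfloor m/n\rfloor}.
\end{equation}
The order of $H_N$ is the quotient of \eqref{index1} by \eqref{index2}.
\end{proof}

We now introduce the automorphisms that will be adjoined. Let $\rho$ be the ring automorphism of $R$, of order $n$, given by
$$\rho\Big(\sum a_k\pi^k\Big)\coloneqq\sum(Sa_k)\pi^k.$$
For $a\in A$ let $\overline a(j)\coloneqq a(-j)$, and put
$$\Big(\sum a_k\pi^k\Big)^*\coloneqq\sum\pi^k\overline{a_k}.$$
Since $\overline{S^ib}=S^{-i}\overline b$, for all $a,b\in A$ we have
$$(a\pi^i\cdot b\pi^j)^*=\pi^{i+j}(S^{-i}\overline b)\,\overline a=\pi^j\overline b\cdot\pi^i\overline a.$$
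Therefore $*$ is an anti-automorphism of $R$. Evaluating on $A$ and on $\pi$, one sees that it is its own inverse and that it conjugates $\rho$ into $\rho^{-1}$. Hence $\tau(g)\coloneqq(g^*)^{-1}$ defines an automorphism of $U_1$, and we get an action on $U_1$ of the dihedral group
$$D_{2n}\coloneqq\langle\rho,\tau\mid\rho^n=\tau^2=1,\ \tau\rho\tau=\rho^{-1}\rangle$$
of order $2n$.

\begin{lemma}\label{invariance}
The subgroups $U_k$, $Z$ and $H$ are invariant under $D_{2n}$.
\end{lemma}

\begin{proof}
For $U_k$ and $Z$ this holds because $\rho$ and $*$ fix $\pi$. Both maps send an elementary unit $1+c\varepsilon\pi^k$ to an elementary unit with the same $c$ and $k$. By Lemma \ref{determinant}, the identities $\det\rho(g)=\det g$ and $\det\tau(g)=(\det g)^{-1}$ hold on a set of topological generators of $U_1$. Thus they hold on $U_1$, and $H$ is invariant.
\end{proof}

\section{Leading coefficients along the derived series}\label{leading}

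Let $T$ be a $p$-subgroup of $D_{2n}$ containing $\rho$. By Lemma \ref{invariance} we can form the groups
$$G\coloneqq H\rtimes T,\qquad G_N\coloneqq H_N\rtimes T.$$
Each $G_N$ is a finite $p$-group and a quotient of $G$.

\begin{definition}
Let $K$ be a subgroup of $G$ and let $k\geq1$. The space of \emph{leading coefficients of $K$ at level $k$} is
$$\ell_k(K)\coloneqq\{a\in A\colon g\equiv1+a\pi^k\bmod\pi^{k+1}\text{ for some }g\in K\cap H\}.$$
\end{definition}

This is an $\F_p$-subspace of $A$, being the image of a subgroup of $U_k$ in $U_k/U_{k+1}$. Since $H$ contains the elementary units of level $1$, we have $\ell_1(G)=A$. Below, $1\in A$ is the constant function.

\begin{proposition}\label{rules}
Let $K$ be a subgroup of $G$ and let $i,j\geq1$. The following hold.
\begin{enumerate}[(a)]
\item If $\rho^i\in K$ and $b\in\ell_j(K)$, then $(S^i-1)b\in\ell_j(K')$.
\item If $1\in\ell_i(K)$ and $b\in\ell_j(K)$, then $(S^i-1)b\in\ell_{i+j}(K')$.
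\item If $K$ is normal in $G$, then $\ell_i(K)$ is invariant under $S$. If moreover $1\in\ell_i(K)$, then $(S^i-1)A\subseteq\ell_{i+1}(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h\in H$ satisfy $h\equiv1+b\pi^j\bmod\pi^{j+1}$. Then
$$h^{-1}\rho^i(h)\equiv1+(S^ib-b)\pi^j\bmod\pi^{j+1}.$$
If $h$ and $\rho^i$ lie in $K$, the left hand side lies in $K'$. This proves (a).

Let now $g\in H$ satisfy $g\equiv1+\pi^i\bmod\pi^{i+1}$. We have
$$[g,h]=1+g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big),$$
and therefore
\begin{equation}\label{commutator}
[g,h]\equiv1+(S^ib-b)\pi^{i+j}\bmod\pi^{i+j+1}.
\end{equation}
Taking $g$ and $h$ in $K$ gives (b).

If $K$ is normal, then $K\cap H$ is invariant under $\rho$, which gives the first claim of (c). In addition $[g,h]\in K$ for all $g\in K$ and $h\in H$. Since $\ell_1(G)=A$, the second claim follows from \eqref{commutator} with $j=1$.
\end{proof}

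\begin{corollary}\label{criterion}
Suppose that $n\nmid N$ and that $1\in\ell_N(G^{(d-1)})$. Then $G_N^{(d-1)}\neq1$. In particular, putting $m\coloneqq\lfloor N/n\rfloor$, we have
$$\beta_p(d)\leq\log_p|G_N|=\log_p|T|+nN-2m+\lfloor m/n\rfloor.$$
\end{corollary}

\begin{proof}
Let $g\in G^{(d-1)}\cap H$ be congruent to $1+\pi^N$ modulo $\pi^{N+1}$. As $n\nmid N$, the coefficient of $\pi^N$ vanishes in every element of $ZU_{N+1}$. Hence the image of $g$ is a non-trivial element of $G_N^{(d-1)}$. The order of $G_N$ is given by Proposition \ref{order}.
\end{proof}

\section{Constructing small groups of large derived length}\label{examples}

We now apply Corollary \ref{criterion}, first with $n=3$ and then with $n=4$.

\subsection{The prime \texorpdfstring{$3$}{3}}
Let $p=n=3$ and $T=\langle\rho\rangle$. We denote by $x\in A$ the identity function of $\Z/3\Z=\F_3$. For every $k\geq1$ we have
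$$(S^k-1)x=k,\qquad(S^k-1)x^2=2kx+k^2,$$
and hence
\begin{equation}\label{differences}
1,x\in(S^k-1)A\quad\text{whenever }3\nmid k.
\end{equation}

\begin{proposition}\label{three}
For $i\geq2$ let $k_i\coloneqq3\cdot2^{i-2}-1$. Then $1\in\ell_{k_i}(G^{(i)})$.
\end{proposition}

\begin{proof}
By \eqref{differences} and part (a) of Proposition \ref{rules}, we have $1,x\in\ell_1(G')$. Part (b) then gives $1=(S-1)x\in\ell_2(G^{(2)})$, which is the case $i=2$.

Suppose that $1\in\ell_k(G^{(i)})$, where $k=k_i$. The subgroup $G^{(i)}$ is normal in $G$ and $k\equiv-1\bmod3$. Thus part (c) and \eqref{differences} show that $x\in\ell_{k+1}(G^{(i)})$. By part (b),
$$-1=(S^k-1)x\in\ell_{2k+1}(G^{(i+1)}).$$
Since $2k_i+1=k_{i+1}$, the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $d=1,2$ the bound is attained by the group of order $3$ and by a non-abelian group of order $27$. Let $d\geq3$ and put $q\coloneqq2^{d-3}$. By Proposition \ref{three}, Corollary \ref{criterion} applies with $N=k_{d-1}=3q-1$ and $m=q-1$. It gives
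$$\beta_3(d)\leq1+3(3q-1)-2(q-1)+\left\lfloor\frac{q-1}3\right\rfloor=\left\lfloor\frac{22q-1}3\right\rfloor.$$
As $3\nmid22q$, the right hand side equals $\lfloor22q/3\rfloor=\lfloor\frac{11}{12}2^d\rfloor$.
\end{proof}

\subsection{The prime \texorpdfstring{$2$}{2}}
Let $p=2$, $n=4$ and $T=D_8$. Writing a function as the list of its values at $0,1,2,3$, we put
$$b_3\coloneqq(0,0,0,1),\quad b_2\coloneqq(0,0,1,1),\quad b_1\coloneqq(0,1,0,1),\quad b_0\coloneqq(1,1,1,1)=1.$$
Then $(S-1)b_j=b_{j-1}$ for $j=1,2,3$. Moreover
$$(S^2-1)b_2=1,\qquad(S^3-1)b_1=1.$$

The first two steps of the next proof amount to the identity $(S^2-1)(S-1)=(S-1)^3$ on the uniserial module $A$. This is the mechanism by which the derived series of the automorphism group of the binary tree is computed in \cite[Section 6]{fpc}; see also \cite{kaloujnine}.

\begin{proposition}\label{two}
We have $1\in\ell_6(G^{(4)})$.
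\end{proposition}

\begin{proof}
We use Proposition \ref{rules} for each term of the derived series in turn.
\begin{enumerate}
\item We have $\rho^2=[\rho,\tau]\in G'$. By (a), $b_2=(S-1)b_3\in\ell_1(G')$.
\item By (a), $1=(S^2-1)b_2\in\ell_1(G^{(2)})$. By (c), it follows that $b_2=(S-1)b_3\in\ell_2(G^{(2)})$.
\item By (b) with $i=1$ and $j=2$, we get $b_1=(S-1)b_2\in\ell_3(G^{(3)})$. This space is $S$-invariant by (c), so it also contains $1=(S-1)b_1$.
\item By (b) with $i=j=3$, we conclude that $1=(S^3-1)b_1\in\ell_6(G^{(4)})$.\qedhere
\end{enumerate}
\end{proof}

To pass to larger derived lengths we use a standard property of wreath products.

\begin{lemma}\label{wreath}
For every $d\geq1$ we have $\beta_2(d+1)+1\leq2(\beta_2(d)+1)$.
\end{lemma}

\begin{proof}
Let $P$ have order $2^{\beta_2(d)}$ and derived length $d$. Let $W\coloneqq(P\times P)\rtimes\langle\sigma\rangle$, where $\sigma$ is the involution exchanging the two factors. Then $W'$ is contained in $P\times P$, and it contains $[(g,1),\sigma]=(g^{-1},g)$ for every $g\in P$. Hence $W'$ surjects onto $P$, so that $\dl(W)\geq d+1$. Finally, $\log_2|W|=2\beta_2(d)+1$.
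\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{two}, Corollary \ref{criterion} applies with $d=5$, $N=6$ and $m=1$. Thus $G_6^{(4)}\neq1$, and
$$\log_2|G_6|=3+24-2=25.$$
By Lemma \ref{wreath} the sequence $(\beta_2(d)+1)/2^d$ is non-increasing, so it is at most $26/32=13/16$ for $d\geq5$. In particular $\beta_2(d)/2^d$ converges to a limit which is at most $13/16$. This limit is at least $1/2$ by Hall's bound \eqref{classical}.
\end{proof}

\section{Proof of Theorem C}\label{proofC}

\textbf{Overview of the proof.} The upper bound comes from a construction that adds $2$ to the derived length and multiplies the dimension roughly by $p$. For the lower bound we let a solvable Lie algebra act on a composition series of its adjoint module. We bound the derived length of its image on each factor, and then we combine these bounds. The two steps are the following propositions.

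\begin{proposition}\label{irreducible}
Let $F$ be an algebraically closed field of characteristic $p>0$, and let $V$ be an $F$-vector space of dimension $n\geq1$. If $L\subseteq\gl(V)$ is a solvable Lie algebra acting irreducibly, then
$$\dl(L)\leq2\lfloor\log_pn\rfloor+1.$$
\end{proposition}

\begin{proposition}\label{packing}
Let $L$ be a Lie algebra and let $M\neq0$ be an $L$-module with composition factors $X_1,\ldots,X_s$. Let $\delta_1,\ldots,\delta_s\geq0$ be integers such that $L^{(\delta_j)}X_j=0$ for all $j$, and put $w\coloneqq\sum_j2^{\delta_j}$. If $2^k\geq2w$, then $L^{(k)}M=0$.
\end{proposition}

\subsection{Propositions \ref{irreducible} and \ref{packing} imply the lower bound}
Let $L$ be solvable of dimension $n$ and derived length $d$. Neither number changes under extension of scalars, so we may assume that $F$ is algebraically closed. Let $n_1,\ldots,n_s$ be the dimensions of the composition factors of the adjoint module. By Proposition \ref{irreducible}, we can apply Proposition \ref{packing} to this module with $\delta_j\coloneqq2\lfloor\log_pn_j\rfloor+1$. Put
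$$\theta\coloneqq\log_\lambda2=\max\{1,\log_p4\}.$$
Then $2^{\delta_j}\leq2n_j^\theta$, and since $\theta\geq1$ we get $w\leq2n^\theta$.

Let $k$ be the least integer with $2^k\geq2w$, so that $2^k<4w$. By Proposition \ref{packing}, the ideal $L^{(k)}$ is central. Hence $d\leq k+1$, and
$$2^d<8w\leq16n^\theta.$$
This is equivalent to $n>\lambda^{d-4}$.\qed

\subsection{Proof of Proposition \ref{packing}}
We use the dyadic packing familiar from order-preserving binary codes \cite{gilbertmoore}. A \emph{dyadic interval} is an interval $[c2^e,(c+1)2^e)$ with $c,e\in\Z_{\geq0}$. Number the factors in the order in which they occur in a composition series. Proceeding from left to right, choose disjoint dyadic intervals $J_1<J_2<\cdots<J_s$, where $J_j$ has length $2^{\delta_j}$ and lies as far to the left as possible. The gap preceding $J_j$ is shorter than $2^{\delta_j}$. Therefore all these intervals lie in $[0,2w)\subseteq[0,2^k)$.

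Let $J$ be a dyadic interval of length $2^e$. The indices $j$ with $J_j\subseteq J$ are consecutive, so they determine a subquotient $M_J$ of $M$. We claim that $L^{(e)}M_J=0$, and argue by induction on $e$. The claim is clear if $J$ is one of the $J_j$, or if it contains none of them. Otherwise $e\geq1$, and each $J_j\subseteq J$ lies in one of the two halves of $J$. By induction, $M_J$ is then an extension of two modules annihilated by $L^{(e-1)}$. The product of any two operators coming from $L^{(e-1)}$ is thus zero on $M_J$, and so is their commutator. This proves the claim, and the case $J=[0,2^k)$ is the proposition.\qed

\subsection{Proof of Proposition \ref{irreducible}}
We need a lemma which is standard in the theory of induced modules (cf.\ \cite[Chapter 5]{stradefarnsteiner}). We include a proof, valid for every $p$.

\begin{lemma}\label{eigenspace}
Let $V$ be a vector space over a field of characteristic $p>0$. Let $M\subseteq\gl(V)$ be a Lie algebra, $I$ an abelian ideal of $M$, and $\mu$ a linear form on $I$ such that
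$$W\coloneqq\{v\in V\colon av=\mu(a)v\text{ for all }a\in I\}$$
is non-zero. Then the stabilizer of $W$ in $M$ is $\{y\in M\colon\mu([I,y])=0\}$. If it has codimension $r$ in $M$, then $p^r\dim W\leq\dim V$.
\end{lemma}

\begin{proof}
For $a\in I$, $y\in M$ and $v\in W$ we have $ayv=\mu(a)yv+\mu([a,y])v$, which gives the first claim. Let $y_1,\ldots,y_r$ be a basis of $M$ modulo the stabilizer. The linear forms $a\mapsto\mu([a,y_j])$ are independent. Hence there are $a_1,\ldots,a_r\in I$ such that $\mu([a_i,y_j])$ is $1$ for $i=j$ and $0$ otherwise. Put $c_i\coloneqq a_i-\mu(a_i)$.

For $\gamma\in\Z_{\geq0}^r$ write $y^\gamma\coloneqq y_1^{\gamma_1}\cdots y_r^{\gamma_r}$, and define $c^\gamma$ similarly. Let $V_k\coloneqq\sum_{|\gamma|\leq k}y^\gamma W$, so that $V_k=0$ for $k<0$. Iterated commutators of $a_i$ with the $y_j$ lie in $I$, and so they act on $W$ as scalars. Moving $a_i$ to the right, we find for $v\in W$ that
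$$c_iy^\gamma v\equiv\gamma_i\,y^{\gamma-e_i}v\bmod V_{|\gamma|-2},$$
where $e_i$ is the $i$-th unit vector and the right hand side is $0$ if $\gamma_i=0$. In particular $c_iV_k\subseteq V_{k-1}$. It follows that $c^\gamma y^\gamma v=\gamma_1!\cdots\gamma_r!\,v$, while $c^\gamma y^\eta v=0$ if $\eta\neq\gamma$ and $|\eta|\leq|\gamma|$.

Suppose that $\sum y^\gamma v_\gamma=0$, where $\gamma$ runs over $\{0,\ldots,p-1\}^r$ and the $v_\gamma\in W$ are not all zero. Choose $\gamma$ with $v_\gamma\neq0$ and $|\gamma|$ maximal. Applying $c^\gamma$ gives $\gamma_1!\cdots\gamma_r!\,v_\gamma=0$, a contradiction. Hence a direct sum of $p^r$ copies of $W$ embeds in $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{irreducible}]
We argue by induction on $n$, the case $n=1$ being clear. Let $n>1$. Enlarging $L$, we may assume that it is a maximal solvable subalgebra of $\gl(V)$. Then $F\subsetneq L$. The argument has four steps.

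\emph{Step 1: it suffices to find $r\geq1$ and a subspace $W\neq0$ of $V$ which is stable under $L^{(2r)}$ and satisfies $p^r\dim W\leq n$.}

Indeed, let $W_0$ be an irreducible $L^{(2r)}$-submodule of $W$. We have $\lfloor\log_p\dim W_0\rfloor\leq\lfloor\log_pn\rfloor-r$. By the inductive hypothesis, $W_0$ is annihilated by $L^{(k)}$, where
$$k=2r+2(\lfloor\log_pn\rfloor-r)+1=2\lfloor\log_pn\rfloor+1.$$
Since $L^{(k)}$ is an ideal, the vectors that it annihilates form an $L$-submodule of $V$. This submodule is non-zero, so it equals $V$, and $L^{(k)}=0$.

\emph{Step 2: if $M$ is a solvable Lie algebra over $F$ and $K$ is a subalgebra of codimension $r<n$, then $M^{(2r)}\subseteq K$.}

By inserting a maximal chain of subalgebras between $K$ and $M$, we reduce to the case where $K$ is a maximal proper subalgebra. Passing to a quotient, we may also assume that $K$ contains no non-zero ideal of $M$. Let $X$ be a minimal ideal of $M$. Then $X$ is abelian and $M=K+X$. The centralizer of $X$ in $K$ is an ideal of $M$, so it is zero. Hence $K\cap X=0$ and $\dim X=r$, and $K$ acts faithfully and irreducibly on $X$. The inductive hypothesis gives $\dl(K)\leq2\lfloor\log_pr\rfloor+1\leq2r-1$, and thus $M^{(2r)}=0$.

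\emph{Step 3: the case where $L$ has an abelian ideal $I\not\subseteq F$.}

Let $W\neq0$ be a common eigenspace of $I$. Then $W\neq V$, so by irreducibility the stabilizer of $W$ in $L$ has codimension $r\geq1$. Lemma \ref{eigenspace} gives $p^r\dim W\leq n$, and in particular $r<n$. By Step 2, the ideal $L^{(2r)}$ stabilizes $W$, and Step 1 applies.

\emph{Step 4: the case where every abelian ideal of $L$ is contained in $F$.}

Let $E=I/F$ be a minimal ideal of $L/F$. It is abelian, so the bracket of $I$ induces an alternating form $\omega\colon E\times E\to F$. The centre of $I$ is an abelian ideal of $L$, and hence equals $F$. Therefore $\omega$ is non-degenerate, and $\dim E=2r$ for some $r\geq1$.

Let $I_0\subseteq I$ be the preimage of a maximal isotropic subspace of $E$. This is an abelian ideal of $I$. Let $W\neq0$ be a common eigenspace of $I_0$. By Lemma \ref{eigenspace}, the stabilizer of $W$ in $I$ is $I_0$, and $p^r\dim W\leq n$.

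Let $\overline L$ be the image of $L$ in $\gl(E)$, which acts irreducibly. We claim that
\begin{equation}\label{claim}
\dl(\overline L)\leq2r-1.
\end{equation}
Granting this, we have $[L^{(2r-1)},I]\subseteq F$, and hence $[L^{(2r)},I]=0$. Then $L^{(2r)}$ stabilizes $W$, and Step 1 applies again.

If $2r<p^r$, then $\dim E<n$ and \eqref{claim} follows from the inductive hypothesis. The only remaining cases are $p=2$ and $r\in\{1,2\}$. For $a\in I$ we then have $[a^2,L]=(\ad a)^2L\subseteq F$. Thus $L+Fa^2$ is a Lie algebra in which $F+Fa^2$ is an abelian ideal, and so it is solvable. By maximality $a^2\in L$, and our assumption on abelian ideals gives $a^2\in F$. It follows that $[a,[a,y]]=0$ for all $a\in I$ and $y\in L$. In other words, $\overline L$ is contained in
$$\mathfrak o\coloneqq\{D\in\gl(E)\colon\omega(Da,a)=0\text{ for all }a\in E\}.$$
The map $D\mapsto\omega(D\,\cdot\,,\cdot\,)$ identifies $\mathfrak o$ with the space of alternating forms on $E$. Hence $\mathfrak o$ is spanned by the operators
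$$D_{u,v}(a)\coloneqq\omega(u,a)v+\omega(v,a)u,\qquad u,v\in E.$$
If $r=1$, then $\dim\mathfrak o=1$ and \eqref{claim} holds.

If $r=2$, write $E$ as the orthogonal sum of two non-degenerate planes $E_1$ and $E_2$, with projections $P_1$ and $P_2$. For $u,u'\in E_i$ we have $D_{u,u'}=\omega(u,u')P_i$. Thus $\mathfrak o=FP_1+FP_2+\mathfrak o_1$, where $\mathfrak o_1$ is spanned by the $D_{u,v}$ with $u\in E_1$ and $v\in E_2$. The elements of $\mathfrak o_1$ map each plane into the other. Evaluating on $E_1$ and on $E_2$, we obtain
$$[P_1,P_2]=0,\qquad[P_i,D_{u,v}]=D_{u,v},\qquad[D_{u,v},D_{u',v'}]=\omega(u,u')\omega(v,v')\in F$$
for $u,u'\in E_1$ and $v,v'\in E_2$. Therefore $\overline L'\subseteq\mathfrak o_1+F$, $\overline L^{(2)}\subseteq F$ and $\overline L^{(3)}=0$. This proves \eqref{claim} in the last case.
\end{proof}

\subsection{The upper bound}
Suppose first that $p\geq5$, so that $\lambda=2$. We use the classical truncation of the Witt algebra. Let $L$ have basis $e_1,\ldots,e_{2^d-1}$, with $[e_i,e_j]=(j-i)e_{i+j}$ and $e_m=0$ for $m\geq2^d$. Every $m\geq2k+1$ can be written as $i+j$ with $i\geq k$ and $j-i\in\{1,2\}$. By induction, $L^{(h)}$ contains $e_m$ for all $m\geq2^{h+1}-1$. Hence $L^{(d-1)}\neq0$ and $\alpha_F(d)\leq2^d-1$.

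Suppose now that $p\in\{2,3\}$, so that $\lambda^2=p$. Let $O\coloneqq F[x]/(x^p)$, and let $B$ be the Lie algebra of derivations of $O$ spanned by $\partial\coloneqq d/dx$ and $x\partial$. For a solvable Lie algebra $L\neq0$, consider the solvable Lie algebra
$$\widetilde L\coloneqq(L\otimes O)\rtimes B,$$
of dimension $p\dim L+2$. For $y\in L$ we have
$$[\partial,x\partial]=\partial,\qquad[x\partial,y\otimes x]=y\otimes x,\qquad[\partial,y\otimes x]=y\otimes1.$$
The first two relations show that $\widetilde L'$ contains $\partial$ and $L\otimes x$. The third one shows that $\widetilde L^{(2)}$ contains $L\otimes1\cong L$. Thus $\dl(\widetilde L)\geq\dl(L)+2$, and
$$\alpha_F(d+2)+2\leq p\,\alpha_F(d)+4\leq\lambda^2(\alpha_F(d)+2).$$
Since $\alpha_F(1)=1$ and $\alpha_F(2)=2$, induction gives $\alpha_F(d)+2\leq3\lambda^d$ for every $d\geq1$. This completes the proof of Theorem C.\qed

\begin{remark}
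The construction of $\widetilde L$ makes sense for every $p$. Over an algebraically closed field, if $L\subseteq\gl(V)$ is irreducible and contains the scalars, then $\widetilde L$ acts faithfully and irreducibly on $V\otimes O$. Starting from $L=\gl_1(F)$ and iterating, we see that Proposition \ref{irreducible} is sharp whenever $n$ is a power of $p$.
\end{remark}

\end{document}
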